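\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\de}{\mathrm{d}}

\title{\bf The Optimal Design Is Equivalent to a Randomized One:\\ Best-Choice Rerandomization with Arbitrarily Many Draws}
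\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best-choice rerandomization draws $T$ complete randomizations of $n$ units and keeps the one that best balances $K$ covariates. With $T=\infty$ it is the deterministic optimal design. Existing theory covers $T=o(\sqrt n)$ and gives the ideal precision only for $K=o(\log n)$, and it is disputed whether a very large $T$ destroys the basis for inference. We show that it does not, for equal groups and randomly sampled units with $K=o(n/\log n)$ continuous covariates. Once $T\ge n^{CK}$, the joint law of the assignment, all potential outcomes, and the covariates known to polynomial precision is asymptotically the same, in total variation, as under one explicit randomized design. That design depends neither on $T$ nor on the norm used to measure imbalance, and its worst-case mean squared error is asymptotically that of complete randomization. All these best-choice designs, including the deterministic one, are therefore equivalent in Le Cam's sense. The runner-up assignments behave as independent replicates of the winner, which gives a Fisher test that is asymptotically valid for every statistic. Finally, under the Mahalanobis distance the difference in means is asymptotically Gaussian with the ideal precision whenever $\log T/K\to\infty$, with no upper bound on $T$. This limit holds conditionally on the units if and only if $T$ is of smaller order than the number of possible assignments.
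\end{abstract}

\section{Introduction}

Fisher (1935) advocated randomization because it supplies a basis for inference, whereas Student (1938) preferred balanced arrangements because they are more precise. Modern computing has revived the disagreement. Bertsimas et al.\ (2015), Kasy (2016) and Kallus (2018) propose to use the assignment that minimizes a measure of covariate imbalance. Three objections have been raised to such an optimal design. It leaves no reference set for a randomization test (Morgan and Rubin 2012; Johansson et al.\ 2021; see also Kallus 2021). It is not robust to a wrong prior (Banerjee et al.\ 2020). And the covariance matrix of its assignment vector has an eigenvalue equal to the sample size (see, e.g., Azriel et al.\ 2026).

The best-choice rerandomization connects the two positions and is common in field experiments (Bruhn and McKenzie 2009). It draws $T$ complete randomizations and keeps the best balanced one, so that $T=1$ is the completely randomized experiment (CRE) and $T=\infty$ is the optimal design. Wang and Li (2023) developed its large-sample theory for the Mahalanobis distance, building on Li et al.\ (2018) and Wang and Li (2022). They require $T\Delta_n\to0$, where $\Delta_n$ is the error of a Gaussian approximation under the CRE, and their bounds verify this only for $T=o(\sqrt n)$. The precision of perfect balance needs $\log T/K\to\infty$, so their theory delivers it only for $K=o(\log n)$ covariates. They ask how large $T$ can and should be, and leave open whether their restriction can be relaxed.

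In this paper we answer this question for equal groups and randomly sampled units with $K=o(n/\log n)$ continuous covariates. Our main result concerns the whole experiment and not one estimator. Beyond a point $T_0=n^{CK}$, the best-choice rerandomization stops changing: it is equivalent in total variation to a single randomized design, whatever $T$ and whatever norm is minimized. In particular, no analysis of the optimal design can do asymptotically better or worse than what is achievable under that randomized design. The equivalent design is as robust as the CRE, and the optimizer's own runner-up assignments form a valid reference set for it. We then show that the Gaussian limit and the confidence interval of Wang and Li (2023) need only their lower bound $\log T/K\to\infty$.

The reason is that the optimal assignment depends on digits of the covariates that are too far down to affect the outcomes, and these digits play the role of the random number generator. That they are noise is easy to see. The work lies in proving that exact optimization uses this noise without bias, and in identifying the resulting law when the dimension is nearly linear in $n$.

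The closest mathematical work is on random number partitioning. For one covariate, Borgs et al.\ (2009) proved that the imbalances near a given level form a Poisson process and that the corresponding assignments are nearly orthogonal; see also Bovier and Kurkova (2007). Our use of factorial moments, with separate treatment of linearly dependent sign vectors, follows them. Costello (2009) and Turner et al.\ (2020) determined the size of the optimal imbalance in fixed and in growing dimension. These papers do not give the conditional law of the optimal assignment, which is what inference needs. Conditioning on slightly perturbed data is the device of smoothed analysis (Spielman and Teng 2004), and Fourier inversion has been used to count balanced signings by Kuperberg et al.\ (2017) and Hoberg and Rothvoss (2019). On the statistical side, Kallus (2018) studies the variance and consistency of optimized designs, while Harshaw et al.\ (2024) and Cytrynbaum (2026) handle many covariates with a different design, the Gram--Schmidt walk.

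Section 2 sets up the framework. Section 3 states the equivalence theorem. Section 4 gives the limit law of the difference in means, Section 5 treats tests and confidence intervals, and Section 6 discusses what remains open. All proofs are in the supplementary material.

\section{Framework and Notation}

\subsection{Potential outcomes, covariates and treatment assignments}

Let $n$ be even. Unit $i$ has covariates $x_i\in\R^K$ and potential outcomes $Y_i(1),Y_i(0)$. Write $X$ for the $n\times K$ covariate matrix, $S_x^2$ for its sample covariance matrix, and $\cY$ for the table of all potential outcomes. The estimand is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. Half of the units are treated, and we code assignments by signs:
\[
\cZ=\{z\in\{-1,1\}^n:\one^\top z=0\},\qquad N=|\cZ|=\binom{n}{n/2}.
\]
The CRE is the uniform law on $\cZ$. A pair $\{z,-z\}$ is called a \emph{partition}.

Let $\hat\tau$ be the difference in means, $V_{\tau\tau}$ its variance under the CRE, and $R^2$ its squared multiple correlation with the covariate mean differences under the CRE. Let $H$ be the projection onto the centered columns of $X$, and let $y$ be the unit vector obtained by centering and normalizing $(Y_i(1)+Y_i(0))_{i\le n}$. Under the assignment $z$,
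\begin{equation}\label{eq:basic}
V_{\tau\tau}^{-1/2}(\hat\tau-\tau)=\sqrt{1-1/n}\;y^\top z,\qquad R^2=\|Hy\|^2 .
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm. We write $\|\cdot\|_F$ for the Frobenius norm and $\TV$ for the total variation distance between the laws of two random elements.

\subsection{Covariate imbalance and the best-choice rerandomization}

The imbalance of $z$ is $b_z(X)=n^{-1/2}X^\top z$. A \emph{criterion} attaches to $X$ a norm $\|\cdot\|_X$ on $\R^K$. We require that, for large $n$,
\begin{equation}\label{eq:crit}
n^{-1}\|s\|\le\|s\|_X\le n\|s\|,\qquad \|s\|_X\le(1+n\|X-X'\|_F)\,\|s\|_{X'}
\end{equation}
whenever the sample covariance matrices of $X$ and $X'$ have their eigenvalues in a fixed compact subset of $(0,\infty)$. The Mahalanobis criterion is $\|s\|_X^2=s^\top(S_x^2)^{-1}s$, for which $\|b_z(X)\|_X^2=(1-1/n)\|Hz\|^2$. It satisfies \eqref{eq:crit}, because the sample standard deviation of $Xv$ is Lipschitz in $X$. So does every $\ell_p$ norm of the standardized mean differences. The case $p=\infty$ is the rule of minimizing the largest $t$-statistic described by Bruhn and McKenzie (2009).

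For finite $T$, the best-choice rerandomization draws $T$ assignments independently from the CRE and selects the one with the smallest $\|b_z(X)\|_X$, breaking ties at random. For $T=\infty$ it searches all of $\cZ$. Denote the selected assignment by $Z_{(1)}$. The \emph{runner-ups} $Z_{(2)},Z_{(3)},\dots$ represent the next best distinct partitions among those searched, each with an independent fair sign.

\subsection{Regularity conditions}

The triples $(x_i,Y_i(1),Y_i(0))$ are independent copies of $(x,Y(1),Y(0))$. This law, $K\ge1$ and $T$ may all depend on $n$.

\begin{condition}\label{c:x}
There is a constant $C$ such that, for every unit vector $v$, the variable $v^\top x$ has a density bounded by $C$ and $\E|v^\top(x-\E x)|^3\le C$. Moreover,
\[
\Big(K+\max_{i\le n}\|x_i-\E x\|^2\Big)\frac{\log n}{n}\to0\quad\text{in probability.}
\]
\end{condition}

For uniformly sub-Gaussian covariates, the last requirement is just $K=o(n/\log n)$. The coordinates may be dependent and asymmetric. The next condition says that the outcomes cannot detect a polynomially small shift of the covariates.

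\begin{condition}\label{c:smooth}
For some constant $\kappa\ge4$,
\[
n\sup_{\|v\|\le n^{1-\kappa}}\TV\big\{(x+v,Y(1),Y(0)),\ (x,Y(1),Y(0))\big\}\to0 .
\]
\end{condition}

Condition \ref{c:smooth} holds whenever the joint density has a gradient in $x$ whose $L^1$ norm is at most a power of $n$. The outcomes may be discrete, and no linear model is assumed. For example, let $K=o(n/\log n)$ and let $x$ be any uniformly sub-Gaussian vector observed with independent $N(0,I_K)$ measurement error. Then both conditions hold, however the outcomes depend on the error-free vector. They also hold for standard Gaussian $x$ when the outcomes are Lipschitz functions of $x$ plus Gaussian noise.

The last condition is used only for the difference in means.

\begin{condition}\label{c:y}
$Y(1)^2$ and $Y(0)^2$ are uniformly integrable along the sequence, and $nV_{\tau\tau}(1-R^2)$ exceeds a positive constant with probability tending to one.
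\end{condition}

\section{Asymptotic equivalence to a randomized design}

\subsection{The soft rerandomization}

Put $\sigma=n^{-\kappa}$, and blur the covariates at this scale:
\[
W=X+\sigma G,
\]
where $G$ has independent standard Gaussian entries and is independent of everything else. The \emph{soft rerandomization} draws assignments from the CRE and accepts $z$ with probability $\exp\{-\|b_z(W)\|^2/(2\sigma^2)\}$. Its law is
\begin{equation}\label{eq:mu}
\mu_W(z)\ \propto\ \exp\{-\|b_z(W)\|^2/(2\sigma^2)\},\qquad z\in\cZ .
\end{equation}
This design is symmetric under $z\mapsto-z$, so $\hat\tau$ is unbiased. It is also as robust as the CRE.

\begin{proposition}\label{p:robust}
Under Conditions \ref{c:x} and \ref{c:smooth}, the maximum of $\E_{\mu_W}(\hat\tau-\tau)^2/V_{\tau\tau}$ over all tables of potential outcomes with $V_{\tau\tau}>0$ is at most $1+o_\PP(1)$.
\end{proposition}

\subsection{The best assignments are independent draws from the soft rerandomization}

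Define
\[
T_0=n^{(\kappa+5)K}.
\]
Under Condition \ref{c:x}, $T_0=e^{o(n)}$, which is much smaller than $N$.

\begin{theorem}\label{t:main}
Assume Conditions \ref{c:x} and \ref{c:smooth}. Consider the best-choice rerandomization with any criterion and any $T_0\le T\le\infty$, and fix $L\ge1$.
\begin{itemize}
\item[(i)] Let $Z_1^*,\dots,Z_L^*$ be independent draws from $\mu_W$ given $(W,\cY)$. Then
\[
\TV\big\{(W,\cY,Z_{(1)},\dots,Z_{(L)}),\ (W,\cY,Z_1^*,\dots,Z_L^*)\big\}\to0 .
\]
\item[(ii)] There is a scale $\rho_n$, depending only on $W$ and the design, such that the variables $\{\|b_{Z_{(j)}}(X)\|_X/\rho_n\}^K$, $j\le L$, converge jointly in distribution to the first $L$ arrival times of a Poisson process of rate one.
\end{itemize}
\end{theorem}

The second law in (i) involves neither $T$ nor the criterion. Thus every statement about the soft rerandomization that holds with probability tending to one, and every limit law, transfers to the optimal design, provided that it is expressed through $(W,\cY)$ and the assignment. One cannot replace $W$ by $X$ in (i), since $X$ determines the optimal partition. However, the remaining digits carry no information about the population, as the next result shows.

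\begin{corollary}\label{cor:lecam}
Consider two best-choice designs with $T\ge T_0$, possibly with different criteria and different $T$. There is a Markov kernel, not depending on the population, with the following property under Conditions \ref{c:x} and \ref{c:smooth}. Applied to the exact covariates, the assignment and the observed outcomes of the first design, it yields data whose joint law with $\cY$ is within total variation $o(1)$ of that under the second design.
\end{corollary}

The corollary applies to every sequence of populations. Hence the Le Cam distance between the two experiments tends to zero over any model in which the two conditions hold uniformly, and their minimax risks for any uniformly bounded loss differ by $o(1)$. Searching beyond $T_0$ is therefore neither harmful nor useful. The threshold is sharp up to the additive constant in its exponent.

\begin{proposition}\label{p:sharp}
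Under Conditions \ref{c:x} and \ref{c:smooth}, if the Mahalanobis criterion is used with $T\le n^{(\kappa-1)K}$, then $\TV\{(W,Z_{(1)}),(W,Z_1^*)\}\to1$.
\end{proposition}

\begin{remark}
Theorem \ref{t:main} does not contradict worst-case results for deterministic designs. Given any $z$, one can change the covariates of a single unit so that $b_z(X)=0$, and $z$ may be chosen to follow the outcomes. Some assumption on how the units arise is therefore necessary. The theorem shows that such configurations have vanishing probability when the outcomes cannot depend on the far digits of the covariates.
\end{remark}

\section{Ideal precision without an upper bound on $T$}

The ideal precision of rerandomization is the variance $V_{\tau\tau}(1-R^2)$ that corresponds to perfectly balanced covariates. Let $\Phi$ be the standard Gaussian distribution function, and define the design-based distribution function
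\[
F_n(c)=\PP\left\{\frac{\hat\tau-\tau}{\sqrt{V_{\tau\tau}(1-R^2)}}\le c\ \middle|\ X,\cY\right\}.
\]

\begin{theorem}\label{t:clt}
Assume Conditions \ref{c:x}--\ref{c:y}. Consider the best-choice rerandomization with the Mahalanobis criterion and $\log T/K\to\infty$, or with any criterion and $T\ge T_0$. In both cases $T=\infty$ is allowed.
\begin{itemize}
\item[(i)] $\sup_c|\E F_n(c)-\Phi(c)|\to0$.
\item[(ii)] $\sup_c|F_n(c)-\Phi(c)|\to0$ in probability if and only if $T/N\to0$.
\end{itemize}
\end{theorem}

Theorem \ref{t:clt} should be compared with Theorem 4 of Wang and Li (2023), which reaches the design-based conclusion under $\log T/K\to\infty$ and $T\Delta_n\to0$. In our setting the second requirement can be replaced by $T=o(N)$, and by nothing weaker. The range of $T$ thus grows from $o(\sqrt n)$ to $o(2^n/\sqrt n)$, and the range of $K$ from $o(\log n)$ to $o(n/\log n)$. If the sampling of the units is also counted as a source of randomness, as in (i), no upper bound on $T$ is needed at all. The variance is the same for nonlinear outcomes as the one given by the best linear adjustment, so exact optimization of the linear imbalance creates no first-order imbalance in other directions.

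\section{Statistical inference under the best-choice rerandomization}

\subsection{A Fisher test based on the runner-ups}

Let $Y^{\rm obs}$ be the vector of observed outcomes, and let $t(z,Y^{\rm obs},W)$ be any statistic. The analyst can generate $W$ from $X$. Define
\[
p=\frac1L\sum_{j=1}^L\mathbf 1\big\{t(Z_{(j)},Y^{\rm obs},W)\ge t(Z_{(1)},Y^{\rm obs},W)\big\}.
\]

\begin{theorem}\label{t:frt}
In the setting of Theorem \ref{t:main}, uniformly over all statistics $t$, the law of $p$ is within total variation $o(1)$ of the law of the Monte Carlo Fisher $p$-value with $L-1$ resamples in an experiment randomized by $\mu_W$. In particular, if $Y(1)=Y(0)$, then $\sup_t\PP(p\le\alpha)\le\alpha+o(1)$ for every $\alpha$.
\end{theorem}

The test needs no moment conditions on the outcomes and no second run of the search. Its first conclusion also holds under alternatives, so it has the same asymptotic power as a genuine randomization test. This is so even though the experimenter always takes the best assignment and never draws among the best $L$.

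\subsection{Confidence intervals for the average treatment effect}

For $a=0,1$, let $s_a^2$ be the sample variance of the outcome in arm $a$, and let $s_{xa}$ be its sample covariance with the covariates in that arm. Following Wang and Li (2023), put
\[
s^2_{a\setminus x}=s_a^2-s_{xa}^\top(S_x^2)^{-1}s_{xa},\qquad \hat V=\frac2n\big(s^2_{1\setminus x}+s^2_{0\setminus x}\big).
\]
Let $S^2_{\tau\setminus x}$ be the variance, over the $n$ units, of the residuals from the linear projection of $Y_i(1)-Y_i(0)$ on $x_i$.

\begin{theorem}\label{t:ci}
In the setting of Theorem \ref{t:clt},
\[
n\hat V=nV_{\tau\tau}(1-R^2)+S^2_{\tau\setminus x}+o_\PP(1).
\]
Consequently, the interval $\hat\tau\pm\Phi^{-1}(1-\alpha/2)\hat V^{1/2}$ covers $\tau$ with probability at least $1-\alpha+o(1)$. The coverage tends to $1-\alpha$ if $S^2_{\tau\setminus x}=o_\PP(1)$.
\end{theorem}

\section{Discussion}

For randomly sampled units with continuous covariates, the choice between rerandomizing and optimizing has no asymptotic statistical consequence once $T\ge T_0$. A larger $T$ costs computing time, but it does not cost validity.

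Several cases are not covered. We assume equal groups. Condition \ref{c:smooth} excludes binary covariates, as well as criteria that include both a variable and its square. We do not treat $\log T=O(K)$, where the gain from rerandomization is only partial, or $K$ of order $n/\log n$ and above, where $T_0$ can exceed $N$. Finally, our results concern the exact best among the assignments searched. They say nothing about local search heuristics.

\newpage
\begin{center}\bf\Large Supplementary Material\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}

Throughout, $n$ is large, and $c,C$ are positive constants that may change from line to line. We write $\PP_0$ and $\E_0$ for the CRE. Since $N\ge2^n/(n+1)$, a probability under the CRE is at most $n+1$ times the same probability under independent fair signs. We use three standard results.

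\begin{itemize}
\item[(F1)] (Matrix Chernoff bound; Tropp 2012.) Let $v_1,\dots,v_n\in\R^d$ be i.i.d., with $\|v_i\|^2\le\omega$ and with the eigenvalues of $\Sigma=\E v_1v_1^\top$ in a fixed compact subset of $(0,\infty)$. For small $\epsilon>0$, the operator norm of $n^{-1}\sum v_iv_i^\top-\Sigma$ exceeds $\epsilon$ with probability at most $2d\exp(-c\epsilon^2n/\omega)$.
\item[(F2)] (Strong log-concavity; Ledoux 2001.) Let a probability density be proportional to $e^{-U}$ on a convex body, with $\nabla^2U\succeq I/2$. If $F$ is $\ell$-Lipschitz on the body, then $\E e^{t(F-\E F)}\le e^{t^2\ell^2}$ for all real $t$.
\item[(F3)] (Bessel functions; Watson 1944, Chapter 15.) The characteristic function of the uniform law on the unit ball of $\R^K$ is $j(\|u\|)$, where $j(t)=\prod_{k\ge1}(1-t^2/\zeta_k^2)$. The positive zeros $\zeta_k$ of $J_{K/2}$ satisfy $\zeta_k>K/2$ and $\sum_k\zeta_k^{-2}=1/(2K+4)$.
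\end{itemize}

\section{Proof for the regularity of the covariates}

Fix a smooth nondecreasing function $\chi$ with $\chi(t)\le t$, $\chi(t)=t$ for $t\le1$, and $\chi(t)=2$ for $t\ge3$. Put $\psi(t)=\chi(-\log|\cos t|)$. Then $\psi$ is smooth, even and periodic, and for a constant $C_0$,
\begin{equation}\label{eq:psi}
\psi=-\log\cos\ \text{ on }[-1,1],\qquad |\cos|\le e^{-\psi},\qquad \tfrac12\sin^2\le\psi\le\min(2,C\sin^2),\qquad|\psi''|\le C_0 .
\end{equation}
For $u\in\R^n$, let $\Psi(u)=\sum_i\psi(u_i)$ and $\bar u=n^{-1}\sum_iu_i$.

For an $n\times K$ matrix, let $\cU_0$ be the span of its centered columns, and let $\cU=\cU_0\oplus\R\one$. Let $H$ and $P$ be the projections onto $\cU_0$ and $\cU$. Put $h=\max_iP_{ii}$ and $D=\{u\in\cU:|\bar u|\le\pi/2\}$. We call a deterministic sequence of matrices \emph{regular} if $K\log n=o(n)$, the sample covariance matrices have eigenvalues in a fixed compact subset of $(0,\infty)$, and there are constants $\epsilon_0\in(0,1)$ and $c_0>0$ such that:
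\begin{itemize}
\item[(R1)] $h\log n\to0$;
\item[(R2)] $\sum_{i\in I}u_i^2\le\|u\|^2/(2C_0+2)$ whenever $u\in\cU$ and $|I|\le\epsilon_0n$;
\item[(R3)] $\sum_i\sin^2u_i\ge c_0n$ whenever $u\in D$ and $\epsilon_0n\le\|u\|^2\le e^{c_0n/K}$.
\end{itemize}

\begin{lemma}\label{l:reg}
Under Condition \ref{c:x}, there are sets $\mathcal R_n$ with $\PP(X\in\mathcal R_n)\to1$ such that every sequence of matrices taken from the $\mathcal R_n$ is regular, with the same constants.
\end{lemma}

\begin{proof}
Assume $\E x=0$, and put $\tilde x_i=(1,x_i^\top)^\top$. The bounds on the marginal densities and third moments place the eigenvalues of $\Sigma=\E\tilde x\tilde x^\top$ in some $[c,C]$. Choose $\omega=o(n/\log n)$ with $\PP(\max_i\|\tilde x_i\|^2>\omega)\to0$. By H\"older's inequality, truncation at $\omega$ changes $\Sigma$ by $o(1)$ in operator norm. By (F1), $n^{-1}\sum\tilde x_i\tilde x_i^\top-\Sigma\to0$ in operator norm, in probability. This gives the eigenvalue bounds and $h\le C\omega/n$, and hence (R1).

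Elements of $\cU$ have the form $u_i=v^\top\tilde x_i$. For fixed $B$, the function $\min(t^2,B)$ is $2\sqrt B$-Lipschitz. By symmetrization and contraction, the averages $n^{-1}\sum_i\min(u_i^2,B)$ are within $O_\PP(\sqrt{BK/n})$ of their means, uniformly over $\|v\|=1$. Subtracting them from $n^{-1}\sum_iu_i^2$ gives $n^{-1}\sum_i(u_i^2-B)_+\le CB^{-1/2}+o_\PP(1)$ uniformly. Therefore
\[
\sum_{i\in I}u_i^2\le n\{CB^{-1/2}+B\epsilon_0+o_\PP(1)\},\qquad\text{while}\qquad\|u\|^2\ge cn .
\]
Choosing first $B$ and then $\epsilon_0$ proves (R2).

For (R3), write $u_i=\theta+t^\top x_i$, so that $\|Hu\|^2\asymp n\|t\|^2$. Suppose first that $\|t\|\le t_0$, a small constant. Then $\sqrt{\epsilon_0/2}\le|\bar u|\le\pi/2$, and
\[
\sum_i\sin^2u_i\ge\tfrac n2\sin^2\bar u-\|Hu\|^2\ge cn .
\]
Now let $\|t\|\ge t_0$. The variable $t^\top x/\|t\|$ has a bounded density and lies in a fixed interval with probability at least $3/4$. The part of this interval on which $\theta+t^\top x$ is within $\epsilon$ of $\pi\mathbb Z$ has length at most $C\epsilon$, uniformly in $(\theta,t)$. Hence $\E\sin^2(\theta+t^\top x)\ge c_1>0$. By Hoeffding's inequality, $n^{-1}\sum_i\sin^2u_i<c_1/2$ with probability at most $e^{-c_1^2n/2}$. By periodicity, it suffices to consider $0\le\theta\le\pi$ and $t_0\le\|t\|\le e^{c_0n/(2K)}$. This set has a $1/n$-net of size $e^{c_0n/2+o(n)}$, and $n^{-1}\sum_i\sin^2u_i$ is $C$-Lipschitz in $(\theta,t)$. A union bound proves (R3) for small $c_0$.
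\end{proof}

A limit proved for every regular sequence therefore holds uniformly over $\mathcal R_n$. We use this without further comment.

Let $\QQ$ be the \emph{reversed model}, in which $(W,\cY)$ is the i.i.d.\ sample and $X=W+\sigma G$. In both models the best-choice design is run on $X$.

\begin{lemma}\label{l:swap}
Under Conditions \ref{c:x} and \ref{c:smooth}, the laws of $(X,W,\cY)$ under $\PP$ and $\QQ$ are at total variation distance $o(1)$.
\end{lemma}

\begin{proof}
For one unit, let $Y=(Y(1),Y(0))$ and $g\sim N(0,I_K)$. We must compare $(x,x+\sigma g,Y)$ with $(x+\sigma g,x,Y)$. Subtract the first component from the second and use the symmetry of $g$. The two laws become those of $(x,\sigma g,Y)$ and $(x-\sigma g,\sigma g,Y)$. Their distance is at most the supremum in Condition \ref{c:smooth} plus $\PP(\|g\|>n)\le K/n^2$. Summing over the $n$ units completes the proof.
\end{proof}

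\section{Proof for the soft rerandomization and for small thresholds}

In this section the covariate matrices form a regular sequence. Suppose that $f(x)=\int_{\cU_0}e^{iu^\top x}\hat f(u)\,\de u$ on $\cU_0$, with $\hat f$ integrable. For a sign vector $z$ the sum $\one^\top z$ is even, so the indicator of $\one^\top z=0$ equals $\pi^{-1}\int_{-\pi/2}^{\pi/2}e^{i\theta\one^\top z}\de\theta$. Summing over all sign vectors gives, for $y\in\mathbb C^n$,
\begin{equation}\label{eq:fourier}
\E_0\big\{f(Hz)e^{iy^\top z}\big\}=\frac{2^n}{\pi\sqrt n\,N}\int_D\hat f(Hu)\prod_i\cos(u_i+y_i)\,\de u .
\end{equation}
The factor in front tends to $(2\pi)^{-1/2}$.

A sequence of smooth, even, real functions $w$ on $\cU_0$ with $w(0)=1$ is an \emph{admissible weight} if there are a constant $A>0$ and numbers $\ell_n\to\infty$, with $\ell_nK\le\epsilon_0n$, such that:
\begin{itemize}
\item $|w(u)|\le\exp(-n^{-A}\|u\|^2)$ everywhere;
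\item on $\{\|u\|^2\le4\ell_nK\}$, $w$ is positive and $g=-\log w$ is convex, with Hessian uniformly $o(1)$ in operator norm.
\end{itemize}
We extend $w$ and $g$ to $\cU$ by composing with $H$. Put $\delta_n=(h\log n)^{1/4}$ and
\[
J(y)=\int_Dw(u)\prod_i\cos(u_i+y_i)\,\de u,\quad \cB=\{u\in\cU:\|u\|^2\le\ell_nK\},\quad\Omega=\{u\in\cB:\|u\|_\infty\le\delta_n\}.
\]
Call $y$ \emph{diffuse} if $y\in\R^n$, $\one^\top y=0$, $\|y\|=O(1)$ and $\|y\|_\infty\to0$.

\begin{lemma}\label{l:four}
Let $w$ be an admissible weight.
\begin{itemize}
\item[(a)] $c^K\le J(0)\le C^K$, and
\[
\int_{D\setminus\Omega}|w|e^{-\Psi}\le\big\{e^{-c\ell_nK}+Cne^{-\delta_n^2/(4h)}\big\}J(0)=o\{J(0)\}.
\]
In particular, $J(0)\sim\int_\Omega we^{-\Psi}\sim\int_D|w|e^{-\Psi}$.
\item[(b)] For diffuse $y$, $J(y)/J(0)=\exp(-\|y-Hy\|^2/2)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\|u\|^2\le\epsilon_0n$, then at most $\epsilon_0n$ coordinates of $u$ exceed $1$ in absolute value. By \eqref{eq:psi} and (R2), for such $u\in\cU$ and all $v\in\cU$,
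\[
\sum_i\psi''(u_i)v_i^2\ge\|v\|^2-(C_0+1)\sum_{i:|u_i|>1}v_i^2\ge\|v\|^2/2 .
\]
So on this ball the restriction of $\Psi$ to $\cU$ has Hessian at least $I/2$, and $\Psi(u)\ge\|u\|^2/4$.

First, we show that for every fixed $\beta\in(0,1]$,
\begin{equation}\label{eq:tail}
\int_{D\setminus\cB}\exp\{-\beta\Psi(u)-\beta n^{-A}\|Hu\|^2\}\,\de u\le e^{-c\ell_nK}.
\end{equation}
The region $\ell_nK<\|u\|^2\le\epsilon_0n$ contributes at most $C^Ke^{-\beta\ell_nK/8}$. The region $\epsilon_0n<\|u\|^2\le n^{A+2}$ has volume $e^{O(K\log n)}=e^{o(n)}$, and on it $\Psi\ge c_0n/2$ by (R3). On the rest of $D$ we have $\|Hu\|^2\ge n^{A+2}/2$, and the contribution is at most $e^{-\beta n^2/4+O(K\log n)}$. This proves \eqref{eq:tail}.

Second, we prove (a). Note that $\cB\subset D$. The integral of $we^{-\Psi}$ over $\cB$ is at most $\int_\cU e^{-\|u\|^2/4}\de u\le C^K$. It is at least $c^K$, since $g+\Psi\le CK$ on the ball $\|u\|^2\le K$, whose volume is at least one. Let $\nu$ be the probability measure proportional to $e^{-g-\Psi}$ on $\cB$. It is symmetric, and (F2) applies to it. Each coordinate $u_i$ is $\sqrt h$-Lipschitz on $\cU$. Hence
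\[
\nu(\cB\setminus\Omega)\le2ne^{-\delta_n^2/(4h)},
\]
which tends to zero faster than any power of $n$, by (R1). The product $\prod_i\cos u_i$ equals $e^{-\Psi(u)}$ on $\Omega$ and is bounded by it in absolute value elsewhere. Together with \eqref{eq:tail}, this gives (a).

Third, we prove (b). Put $y'=Hy$ and $y''=y-y'$. Then $Py''=0$. Also $\|y''\|_\infty\to0$, because $\|y'\|_\infty\le\sqrt h\|y\|$. A translation gives
\[
J(y)=\int_Dw(u-y')\prod_i\cos(u_i+y''_i)\,\de u .
\]
Since $\sin^2(s+t)\ge\frac12\sin^2s-t^2$, \eqref{eq:psi} gives $\Psi(u+y'')\ge c\Psi(u)-C$. So by \eqref{eq:tail}, the part of the integral outside $\cB$ is $o\{J(0)\}$. On $\cB$, the integrand is at most $e^{-g-\Psi-F}$ in absolute value, and on $\Omega$ it equals this quantity, where
\[
F(u)=g(u-y')-g(u)+\Psi(u+y'')-\Psi(u).
\]
The gradient of $F$ along $\cU$ is
\[
\nabla g(u-y')-\nabla g(u)+P\big(\psi'(u_i+y_i'')-\psi'(u_i)\big)_{i\le n}.
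\]
Its norm is $O(1)$ on $\cB$. On $\Omega$ we have $\psi'(u_i+y''_i)-\psi'(u_i)=\{1+o(1)\}y_i''$ uniformly in $i$, so the norm is $o(1)$ there, because $Py''=0$. Next, by evenness, $F(u)+F(-u)$ is a sum of second differences of $g$ and $\Psi$. It is $O(1)$ on $\cB$, and it is $\|y''\|^2+o(1)$ on $\Omega$.

By symmetry and (F2), $\E_\nu e^{-2F}=O(1)$. The Cauchy--Schwarz inequality then shows that $\cB\setminus\Omega$ contributes $o\{J(0)\}$. The set $\Omega$ is symmetric and convex, so under $\nu(\cdot\mid\Omega)$ the mean of $F$ is $\|y''\|^2/2+o(1)$, and (F2) applies with Lipschitz constant $o(1)$. With Jensen's inequality this gives $\E_\nu(e^{-F}\mid\Omega)=e^{-\|y''\|^2/2}+o(1)$, which proves (b).
\end{proof}

\begin{lemma}\label{l:soft}
Let $W$ be regular, and put $a_z=b_z(W)/\sigma$ and $\mu=\mu_W$.
\begin{itemize}
\item[(a)] $\E_0\exp(-\|a_z\|^2/2)\ge(c\sigma)^K$.
\item[(b)] $\E_\mu e^{v^\top z}\le2e^{C\|v\|^2}$ for all $v\in\R^n$, and $\E_\mu e^{s^\top a_z}\le2e^{\|s\|^2/2}$ for all $s\in\R^K$.
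\item[(c)] For diffuse $y$, $\E_\mu e^{iy^\top z}=\exp(-\|y-Hy\|^2/2)+o(1)$.
\item[(d)] $\sup_{\|y\|=1}\E_\mu(y^\top z)^2\le1+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\exp(-\|a_z\|^2/2)=f(Hz)$ with $f(x)=\exp\{-x^\top Bx/(2\sigma^2)\}$, where $B$ is an operator on $\cU_0$ with eigenvalues in $[c,C]$. Thus
\[
\hat f=(2\pi)^{-K/2}\sigma^K(\det B)^{-1/2}\,w,\qquad w(u)=\exp(-\sigma^2u^\top B^{-1}u/2).
\]
This weight is admissible with $\ell_nK=\epsilon_0n$. Parts (a) and (c) follow from \eqref{eq:fourier} and Lemma \ref{l:four}.

For (b), take $y=-iv$ in \eqref{eq:fourier}. By \eqref{eq:psi},
\[
|\cos(u_i-iv_i)|^2=\cos^2u_i+\sinh^2v_i\le e^{-2\psi(u_i)}(1+e^4\sinh^2v_i)\le e^{-2\psi(u_i)+Cv_i^2}.
\]
Lemma \ref{l:four}(a) gives the first bound. For the second, write $e^{s^\top a_z-\|a_z\|^2/2}=e^{\|s\|^2/2}e^{-\|a_z-s\|^2/2}$. The last factor is a translate of $f$, evaluated at $Hz$. Its Fourier transform has modulus $\hat f$, so Lemma \ref{l:four}(a) applies again.

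For (d), $\E_\mu(y^\top z)^2$ is the second derivative of $-J(ty)/J(0)$ at $t=0$. On $\Omega$,
\[
-\partial_t^2\prod_i\cos(u_i+ty_i)\Big|_{t=0}=\Big\{\sum_iy_i^2\sec^2u_i-\Big(\sum_iy_i\tan u_i\Big)^2\Big\}e^{-\Psi(u)}\le\sec^2(\delta_n)\,e^{-\Psi(u)}.
\]
Elsewhere this derivative is at most $e^4\|y\|_1^2e^{-\Psi}\le e^4ne^{-\Psi}$ in absolute value. Since $\ell_nK=\epsilon_0n$, Lemma \ref{l:four}(a) shows that $D\setminus\Omega$ contributes $o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:robust}]
By Lemmas \ref{l:reg} and \ref{l:swap}, $W\in\mathcal R_n$ with probability tending to one. Apply \eqref{eq:basic} and Lemma \ref{l:soft}(d).
\end{proof}

\begin{lemma}\label{l:ball}
Fix $A>0$. Let $n^{-A}\le\theta\to0$ and $r^2=\theta K$. Then
\[
(c\theta)^{K/2}\le\PP_0(\|Hz\|\le r)\le(C\theta)^{K/2},
\]
where $c$ and $C$ do not depend on the sequence $\theta$. For diffuse $y$,
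\[
\E_0\big(e^{iy^\top z}\mid\|Hz\|\le r\big)=\exp(-\|y-Hy\|^2/2)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be standard Gaussian on $\cU_0$. Put $r_\pm=r(1\pm3n^{-7/2})$ and $f_\pm(x)=\PP(\|x+rn^{-4}\gamma\|\le r_\pm)$. Since $\PP(\|\gamma\|>3\sqrt n)\le e^{-n}$,
\begin{equation}\label{eq:sand}
f_-(x)-e^{-n}\le\mathbf 1\{\|x\|\le r\}\le f_+(x)+e^{-n}.
\end{equation}
Let $v_K$ be the volume of the unit ball, so that $v_K^{1/K}\asymp K^{-1/2}$. By (F3),
\[
\hat f_\pm=(2\pi)^{-K}v_Kr_\pm^K\,w_\pm,\qquad w_\pm(u)=j(r_\pm\|u\|)\exp(-r^2n^{-8}\|u\|^2/2).
\]
Take $\ell_n=\min(\theta^{-1/2},\epsilon_0n/K)$. If $\|u\|^2\le4\ell_nK$, then $r_\pm\|u\|\le K/4$, so that $r_\pm^2\|u\|^2/\zeta_k^2\le1/4$ for all $k$. On this ball,
\[
-\log j(r_\pm\|u\|)=-\sum_k\log(1-r_\pm^2\|u\|^2/\zeta_k^2)
\]
is convex, with Hessian at most $Cr^2\sum_k\zeta_k^{-2}\le C\theta$. As $|j|\le1$, both weights are admissible.

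By \eqref{eq:fourier} and Lemma \ref{l:four}(a), $\E_0f_\pm(Hz)$ lies between $(c\theta)^{K/2}$ and $(C\theta)^{K/2}$. It is therefore much larger than $e^{-n}$. On $\cB$,
\[
|\log w_+-\log w_-|\le C(r_+^2-r_-^2)\|u\|^2/K\to0,
\]
and also $(r_+/r_-)^K\to1$. Hence $\E_0f_+\sim\E_0f_-$. By \eqref{eq:sand}, the $L^1(\PP_0)$ distance between $f_+(Hz)$ and the indicator of $\|Hz\|\le r$ is $o(\E_0f_+)$. Lemma \ref{l:four}(b) for $w_+$ completes the proof.
\end{proof}

\section{Proof for the equivalence to a randomized design}

To prove Theorem \ref{t:main}, we need two lemmas. We work under $\QQ$, conditionally on $\cY$ and on a regular $W$, and we assume $T\ge T_0$. The vectors
\[
\xi_z=b_z(X)/\sigma=a_z+n^{-1/2}G^\top z
\]
are jointly Gaussian, with means $a_z$ and cross-covariances $(z^\top z'/n)I_K$. Let $\varphi$ be the standard Gaussian density on $\R^K$, and put $\Lambda=\sum_{z\in\cZ}\varphi(a_z)$. Then $\mu(z)=\varphi(a_z)/\Lambda$. By Lemma \ref{l:soft}(a),
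\begin{equation}\label{eq:mubound}
\Lambda\ge N(c\sigma)^K,\qquad\mu(z)\le e^{CK\log n}N^{-1}e^{-\|a_z\|^2/2}.
\end{equation}

Represent partitions by $\cZ_+=\{z\in\cZ:z_1=1\}$, and let $\mu_+=2\mu$ on $\cZ_+$. For now, let the number of draws be Poisson with mean $T$. Each partition is then searched independently with probability $p_T=1-e^{-2T/N}$, where $p_\infty=1$.

Define $\rho$ by $\mathrm{vol}\{s:\|s\|_W\le\rho\}=2/(p_T\Lambda)$. Fix $\lambda>0$ and consider the window
\[
\mathcal S=\{s\in\R^K:(\|s\|_W/\rho)^K\le\lambda\}.
\]
Since $p_TN\ge c\min(T,N)\ge cT_0$, \eqref{eq:mubound} gives $\mathrm{vol}(\mathcal S)\le\lambda(Cn^{-5})^K$. If $s\in\mathcal S$, then by \eqref{eq:crit} the window contains a cube of side $\|s\|n^{-2}K^{-1/2}$. Hence
\begin{equation}\label{eq:small}
\|s\|\le n^{-2}\qquad\text{for all }s\in\mathcal S .
\end{equation}

Let $\Xi$ be the set of points $(z,\xi_z)$ such that $z\in\cZ_+$ is searched and $\xi_z\in\mathcal S$. On $E=\cZ_+\times\mathcal S$, define the measure
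\[
\fm(z,\de s)=p_T\varphi(a_z)\,\de s,\qquad\text{that is,}\qquad\fm=\lambda\,\mu_+\otimes\mathrm{Unif}(\mathcal S).
\]
Let $\alpha_k$ be the measure on $E^k$ that gives the expected number of ordered $k$-tuples of points of $\Xi$ whose sign vectors are linearly independent. Call a $k$-tuple of sign vectors \emph{full} if all $2^k$ sign patterns occur among the rows of the $n\times k$ matrix that they form.

\begin{lemma}\label{l:corr}
For each fixed $k$, $\alpha_k-\fm^{\otimes k}\to0$ in total variation norm, and the tuples that are not full have $\fm^{\otimes k}$-measure $o(1)$.
\end{lemma}

\begin{proof}
Under the uniform law on $\cZ_+^k$, a tuple fails to be full with probability at most $C(n+1)^k(1-2^{-k})^n$. By \eqref{eq:mubound} and $K\log n=o(n)$, this probability is still $o(1)$ under $\mu_+^{\otimes k}$. Full tuples are linearly independent.

Take linearly independent $z^1,\dots,z^k$. Put $q_{jl}=(z^j)^\top z^l/n$, $Q=(q_{jl})$ and $a_j=a_{z^j}$. For $s_1,\dots,s_k\in\mathcal S$, put $e_j=a_j-s_j$. By the Gaussian density formula, $\alpha_k$ has density
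\[
\varrho=(\det Q)^{-K/2}\exp\Big\{\frac12\sum_j\|a_j\|^2-\frac12\sum_{j,l}(Q^{-1})_{jl}\,e_j^\top e_l\Big\}
\]
with respect to $\fm^{\otimes k}$ on such tuples. It suffices to show that $\sup_s|\varrho-1|$, restricted to these tuples, has mean $o(1)$ under $\mu_+^{\otimes k}$.

Let $m=\sqrt{nK\log n}$, so that $K\log n=o(m)$ and $m=o(n)$. Call a tuple \emph{good} if $\|a_j\|^2\le m$ for all $j$ and $q_{jl}^2\le m/n$ for all $j\ne l$. Call it \emph{bad} otherwise.

First, consider the bad tuples. The matrix $nQ$ is a nonsingular integer matrix, so $\det Q\ge n^{-k}$. Also $Q\preceq kI$. By \eqref{eq:mubound} and \eqref{eq:small},
\[
(1+\varrho)\prod_j\mu_+(z^j)\le e^{CK\log n}N^{-k}\exp\Big(-c\sum_j\|a_j\|^2\Big).
\]
By Hoeffding's inequality, the fraction of tuples with $q_{jl}^2>m/n$ for some $j\ne l$ is at most $C(n+1)e^{-m/2}$. The bad tuples therefore contribute at most $e^{CK\log n-cm}\to0$.

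Second, consider the good tuples. Put $\bar q^2=\sum_{j<l}q_{jl}^2=o(1)$. Since $Q-I$ has zero diagonal, $\log\det Q=O(\bar q^2)$ and $Q^{-1}=I-(Q-I)+O(\bar q^2)$. Using \eqref{eq:small} and $K\le m$, we get
\[
|\log\varrho|\le C\Big(\frac1n+m\bar q^2+\sum_{j<l}|q_{jl}\,a_j^\top a_l|\Big)\le\Gamma:=\frac Cn+C\sum_{j<l}\Big\{\sqrt{nm}\;q_{jl}^2+\frac{(a_j^\top a_l)^2}{\sqrt{nm}}\Big\}.
\]
Condition on $z^l$ and apply Lemma \ref{l:soft}(b) to $z^j$. The squares in $\Gamma$ have the same law under $\mu_+$ as under $\mu$. The variable $q_{jl}$ has tails $4e^{-cnt^2}$. On the event $\|a_l\|^2\le m$, the variable $a_j^\top a_l$ has tails $4e^{-ct^2/m}$. Since $m/n\to0$, for any fixed $C'$,
\[
\E\exp\big(C'\sqrt{nm}\,q_{jl}^2\big)\to1,\qquad\E\Big[\exp\Big\{\frac{C'(a_j^\top a_l)^2}{\sqrt{nm}}\Big\};\ \|a_l\|^2\le m\Big]\le1+o(1).
\]
H\"older's inequality gives $\E(e^\Gamma;\text{good})\le1+o(1)$. The good tuples have probability $1-o(1)$, and on them $|\varrho-1|\le e^\Gamma-1$. They therefore contribute $o(1)$.
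\end{proof}

\begin{lemma}\label{l:poisson}
$\Xi$ is at total variation distance $o(1)$ from a Poisson process with intensity $\fm$.
\end{lemma}

\begin{proof}
Let $\cE$ be the event that the sign vectors in $\Xi$ are linearly independent. If a tuple is full and $\sum_jc_jz^j$ is a sign vector, then $(\sum_j\pm c_j)^2=1$ for all choices of signs, which forces all but one $c_j$ to vanish. So the span of a full tuple contains no further element of $\cZ_+$. If $\cE$ fails and $|\Xi|\le d$, then $\Xi$ contains a linearly independent tuple of length less than $d$ that is not full. By Lemma \ref{l:corr} and Markov's inequality, $\QQ(\cE^c)\le\lambda/d+o(1)$ for every $d$. Thus $\QQ(\cE^c)\to0$.

Let $\cN_k$ be the number of tuples counted by $\alpha_k$, and take $d>k$. A subspace of dimension $d$ contains at most $2^d$ sign vectors. So if the sign vectors in $\Xi$ have rank at most $d$, then $\cN_k\le2^{dk}$. Otherwise $\cN_{k+1}\ge(d-k)\cN_k$. Hence
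\[
\E(\cN_k;\cE^c)\le2^{dk}\QQ(\cE^c)+\frac{\E\cN_{k+1}}{d-k}.
\]
Letting $n\to\infty$ and then $d\to\infty$ shows that the left side tends to zero.

Let $\Xi'=\Xi$ on $\cE$, and let $\Xi'$ be empty otherwise. We have shown that its factorial moment measures $\alpha'_k$ satisfy $\alpha'_k-\fm^{\otimes k}\to0$ in total variation norm. For $A\subset E^k$, let $\mathcal J_k(A)$ be the expected number of ordered $k$-tuples of $\Xi'$ that lie in $A$, counted on the event $|\Xi'|=k$. The Bonferroni inequalities give
\[
\Big|\mathcal J_k(A)-\sum_{l<d}\frac{(-1)^l}{l!}\alpha'_{k+l}(A\times E^l)\Big|\le\frac{\alpha'_{k+d}(E^{k+d})}{d!}.
\]
Therefore $\sup_A|\mathcal J_k(A)-e^{-\lambda}\fm^{\otimes k}(A)|\to0$ for each $k\ge0$. The measure $\mathcal J_k/k!$ is the law of the randomly ordered points of $\Xi'$ on the event $|\Xi'|=k$. The measures $e^{-\lambda}\fm^{\otimes k}/k!$ play the same role for the Poisson process, and their masses do not depend on $n$ and sum to one. This proves the lemma.
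\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
By Lemmas \ref{l:reg} and \ref{l:swap}, it suffices to work under $\QQ$, conditionally on $\cY$ and a regular $W$.

First, we justify the Poisson number of draws when $T$ is finite. Let $T'$ be Poisson with mean $T$, and use the first $T$ or the first $T'$ terms of one sequence of draws. In the longer list, choose a uniformly random occurrence of each of the $L$ best partitions. By exchangeability, its position is uniform. So the two lists have the same $L$ best partitions, except with probability at most $L\,\E|T-T'|/T+o(1)\to0$.

Second, we rank the searched partitions by $\|\xi_z\|_W$. Under the Poisson process of Lemma \ref{l:poisson}, the values $(\|s\|_W/\rho)^K$ form a Poisson process of rate one on $[0,\lambda]$. The attached sign vectors are independent draws from $\mu_+$, independent of these values. The window contains at least $L+1$ points with probability tending to one as $\lambda\to\infty$. Hence the $L+1$ smallest values converge to Poisson arrival times, and the $L$ best partitions are within total variation $o(1)$ of independent draws from $\mu_+$.

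Third, we pass to the actual criterion. With probability tending to one, $\|X-W\|_F\le2n\sigma$. By \eqref{eq:crit}, we then have $\|s\|_X^K=\{1+o(1)\}\|s\|_W^K$ uniformly in $s$. Consecutive arrival times have ratios almost surely larger than one. So, with probability tending to one, the two norms give the same $L$ best partitions in the same order. This proves (ii) with $\rho_n=\sigma\rho$.

Finally, given the partitions, the signs of $Z_{(1)},\dots,Z_{(L)}$ are independent and fair. A draw from $\mu_+$ with a fair sign is a draw from $\mu$. This proves (i).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:lecam}]
Let $(X,Z,Y^{\rm obs})$ be the data from the first design, and draw $W=X+\sigma G$. Given $W$, let $G'$ be a fresh Gaussian matrix. Draw $X'$ from the conditional law of $W+\sigma G'$ given that the second design, run on $W+\sigma G'$, selects $Z$. Set $X'=W$ if that event has probability zero. Output $(X',Z,Y^{\rm obs})$. This kernel does not involve the population.

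By Theorem \ref{t:main} and Lemma \ref{l:swap}, the law of $(W,\cY,Z)$ is within $o(1)$ of its law under $\QQ$ and the second design. Under the latter, the conditional law of the exact covariates given $(W,\cY,Z)$ is the kernel just described. A second use of Lemma \ref{l:swap} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:sharp}]
Apply Lemma \ref{l:ball} to $X$ with $\theta=n\sigma^2$. The probability that some draw has $\|Hz\|^2\le n\sigma^2K$ is at most $T(Cn\sigma^2)^{K/2}\le(C/n)^{K/2}\to0$. Under $\PP$, the matrix $G$ is independent of $Z_{(1)}$, so blurring changes the imbalance by $O_\PP(\sigma\sqrt K)$. Hence $\|b_{Z_{(1)}}(W)\|\ge c\sigma\sqrt{nK}$ with probability tending to one. In contrast, $\|b_{Z_1^*}(W)\|=O_\PP(\sigma\sqrt K)$ by Lemma \ref{l:soft}(b).
\end{proof}

\section{Proof for the ideal precision}

\begin{proof}[\bf Proof of Theorem \ref{t:clt}]
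By Condition \ref{c:y}, $\|y\|_\infty\to0$ in probability for the vector $y$ in \eqref{eq:basic}. Moreover, $\|y-Hy\|^2=1-R^2$ is bounded away from zero with probability tending to one. So we may treat every fixed multiple of $y/\sqrt{1-R^2}$ as diffuse. By passing to subsequences, it suffices to consider two cases.

First, suppose that the criterion is Mahalanobis, $\log T/K\to\infty$ and $T\le T_0$. Condition on $\cY$ and a regular $X$. Put $\theta_+=T^{-1/K}$ and $\theta_-=T^{-3/K}$. Both tend to zero, and both are at least $n^{-3(\kappa+5)}$. By Lemma \ref{l:ball},
\[
T\,\PP_0(\|Hz\|^2\le\theta_+K)\to\infty,\qquad T\,\PP_0(\|Hz\|^2\le\theta_-K)\to0 .
\]
So the second smallest value $r^2$ of $\|Hz\|^2$ among the $T$ draws lies in $(\theta_-K,\theta_+K]$ with probability tending to one.

We now condition on this draw, as Wang and Li (2023) do for their Gaussian limit. Break ties by independent uniform variables attached to the draws. Given the second best draw and its uniform variable, the best draw is a CRE draw conditioned to beat it. Its law is a mixture of the uniform laws on $\{\|Hz\|<r\}$ and $\{\|Hz\|\le r\}$. Each of these sets has the form $\{\|Hz\|^2\le\theta K\}$ with $\theta\in[\theta_-,\theta_+]$. Lemma \ref{l:ball} holds for every sequence of such $\theta$, and hence uniformly over them. So $\sup_c|F_n(c)-\Phi(c)|\to0$ in probability. Since $T_0/N\to0$, both (i) and (ii) hold in this case.

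Second, suppose that $T\ge T_0$. Under $\QQ$, the projections $H$ built from $X$ and from $W$ differ by at most $C\|X-W\|_F/\sqrt n=o_\PP(1)$ in operator norm. So we may compute $R^2$ from $W$. Part (i) then follows from Theorem \ref{t:main} and Lemma \ref{l:soft}(c).

For (ii), suppose that $T/N\to0$, and run the design twice independently on the same units. As before, each run may be given a Poisson number of draws. Together they form one run with mean $2T$, in which each draw has an independent fair label. Given that a partition is drawn, it is drawn exactly once with probability $1-o(1)$, independently of the covariates. So with probability $1-2^{1-L}-o(1)$, the two winners are two different members of the pooled list of the $L$ best partitions, at positions determined by the labels. Apply Theorem \ref{t:main} and let $L\to\infty$. Jointly with $(W,\cY)$, the two winners are within total variation $o(1)$ of two independent draws from $\mu_W$. By Lemma \ref{l:soft}(c), $\E F_n(c)^2\to\Phi(c)^2$. Together with (i), this gives $F_n(c)\to\Phi(c)$ in probability for each $c$. The convergence is uniform because $F_n$ is monotone and $\Phi$ is continuous.

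Conversely, suppose that $T\ge\epsilon N$ along a subsequence. By Theorem \ref{t:main}(ii) with $T=\infty$, the best partition in $\cZ$ is unique with probability tending to one. Given the units, it is searched with probability at least $1-e^{-2\epsilon}$. Then $F_n$ has a jump of size at least $(1-e^{-2\epsilon})/2$, so it cannot converge uniformly to $\Phi$.
\end{proof}

\section{Proof for the statistical inference}

\begin{proof}[\bf Proof of Theorem \ref{t:frt}]
The value $p$ is a function of $(W,\cY,Z_{(1)},\dots,Z_{(L)})$. Replacing the assignments by $Z_1^*,\dots,Z_L^*$ gives the Monte Carlo Fisher $p$-value under $\mu_W$. The first claim is therefore Theorem \ref{t:main}(i). If $Y(1)=Y(0)$, then $Y^{\rm obs}$ does not depend on the assignment. The $L$ statistics computed from the $Z_j^*$ are then exchangeable, so their $p$-value is at most $\alpha$ with probability at most $\alpha$.
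\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:ci}]
We may assume that, given the units, the assignment $z$ has density at most $e^{o(n)}$ with respect to the CRE. In the first case of the preceding section, this follows from the mixture representation and Lemma \ref{l:ball}. In the second case it follows from Theorem \ref{t:main} and \eqref{eq:mubound}, after replacing $X$ by $W$, which changes $H$ by $o_\PP(1)$ in operator norm.

Let $\circ$ denote the coordinatewise product. Let $v$ be a function of the units with $\|v\|_\infty\le B$. Hoeffding's inequality and a $1/2$-net of the unit sphere of $\cU$ give
\[
\PP_0\big\{\|P(z\circ v)\|>\epsilon\sqrt n\big\}\le(n+1)5^{K+1}\exp\{-\epsilon^2n/(8B^2)\}.
\]
Similarly, $|\sum_iz_iv_i^2|>\epsilon n$ has exponentially small probability under the CRE. Both bounds survive multiplication by $e^{o(n)}$. By truncation and uniform integrability,
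\[
\|P(z\circ v)\|^2=o_\PP(n),\qquad\sum_iz_iv_i^2=o_\PP(n)
\]
for $v=\one$ and for $v=(Y_i(a))_{i\le n}$, $a=0,1$.

Take $v=(Y_i(1))_{i\le n}$, and let $\bar Y_1$ be the mean outcome in the treated group. Since $\one\in\cU$, the mean and variance of the outcome in the treated group differ by $o_\PP(1)$ from those of $v$. Moreover,
\[
s_{x1}^\top(S_x^2)^{-1}s_{x1}=\frac{n-1}{(n-2)^2}\big\|H\{(\one+z)\circ(v-\bar Y_1\one)\}\big\|^2=\frac{\|Hv\|^2}{n-1}+o_\PP(1).
\]
The control group is treated in the same way. So $s^2_{a\setminus x}=S^2_{a\setminus x}+o_\PP(1)$, where $S^2_{a\setminus x}$ is the residual variance of $Y_i(a)$ over all $n$ units. By the parallelogram law,
\[
2S^2_{1\setminus x}+2S^2_{0\setminus x}=nV_{\tau\tau}(1-R^2)+S^2_{\tau\setminus x}.
\]
This proves the expansion of $\hat V$. The coverage statements follow from Theorem \ref{t:clt}(i) and Condition \ref{c:y}.
\end{proof}

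\end{document}
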